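\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tO}{\widetilde O}
\newcommand{\dd}{\mathrm d}
\newcommand{\tth}{t_{\rm th}}

\begin{document}
\begin{frontmatter}
\title{Validity and breakdown of the exponential law for the thermal lifetime of breathers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Archilla, Baj\={a}rs and Flach indicate that an energy $E$ given to one site of a thermalized chain stays localized for a time exponential in $E$, in every model they tried. We prove two theorems about this law, for Hamiltonian dynamics and a Gibbs background at temperature $T$. In the hard quartic, soft quartic and Frenkel--Kontorova Lennard-Jones chains with coupling $\kappa$, the lifetime is at least $\exp(c\min\{E/\kappa,\sqrt{E/T},1/E\})$. This establishes the exponential law as a lower bound for $\kappa\ll E\le\min\{\sqrt\kappa,\kappa^2/T\}$. At high energy the law is false. In a long Frenkel--Kontorova Lennard-Jones chain, at any temperature, the localized energy follows $E(1-t/\tau)^{3/2}$ during the first half of its decay, with $\tau=CE^{2/3}$ and an explicit constant $C$. For suitable chain lengths, the thermalization time read from the participation number is also of order $E^{2/3}$. No ergodic or mixing property of the dynamics is assumed.
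\end{abstract}
\begin{keyword}
breathers \sep thermal equilibrium \sep adiabatic invariants \sep crowdions
\end{keyword}
\end{frontmatter}

\section{Introduction}
Nonlinear lattices support periodic, spatially localized solutions called discrete breathers \cite{MA,FG}. These solutions live on a background at rest. A crystal is never at rest, so the physical question is how long localized energy survives among thermal vibrations.

Most of what is known is numerical. Ivanchenko et al.\ \cite{Iv} followed spontaneous hot spots at equilibrium. Iubini et al.\ \cite{Iu} planted a breather in the discrete nonlinear Schr\"odinger chain and found a relaxation time exponential in its norm. Politi et al.\ \cite{Po} traced this to an adiabatic invariant, whose first orders they computed in a model with one-way coupling.

Archilla, Baj\={a}rs and Flach \cite{ABF} extended the observation to four chains without a conserved norm. They kicked one site of a thermalized ring of $N=64$ particles and waited for the participation number to reach $N/2$. In all four chains the waiting time grew exponentially with the delivered energy, once this exceeded about ten times the thermal energy.

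Rigorous results cover different situations. Nekhoroshev estimates for lattices \cite{BFG,Ba96,PPP} give very long stability of localized motions. They require a perturbation of small total energy, which excludes a long chain at fixed temperature. The estimates of \cite{CM,DH} hold at positive temperature, but concern Gibbs-typical states, among which a planted breather is exponentially rare. The recent two-sided bounds of \cite{AS} are for a Brownian substitute of the dynamics.

In this article we prove the exponential law as a lower bound in an explicit window of energies. We also show that it is not universal, by finding the exact high-energy law for one of the models of \cite{ABF}. We know of no earlier proof of either statement. The systems are rings with
\begin{equation}\label{eq:H}
H=\sum_{n=1}^N e_n,\qquad e_n=\tfrac12p_n^2+U(u_n)+\tfrac12V(r_{n-1})+\tfrac12V(r_n),
\end{equation}
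where $r_n=\sigma+u_{n+1}-u_n$ is the gap between neighbors. The hard (QH) and soft (QS) quartic systems have $U=u^2/2\pm u^4/4$ and $V=\kappa(r-\sigma)^2/2$. The Frenkel--Kontorova Lennard-Jones system (FKLJ) has
\begin{equation}\label{eq:FK}
U=U_0\Bigl(1-\cos\frac{2\pi u}{\sigma}\Bigr),\qquad
V=V_0\Bigl[1+\Bigl(\frac\sigma r\Bigr)^{12}-2\Bigl(\frac\sigma r\Bigr)^{6}\Bigr],\quad r>0 .
\end{equation}
The fourth model of \cite{ABF}, the Josephson chain, is not treated.

Several tools are borrowed. At low energy we use Neishtadt's averaging \cite{Ne} around a periodic approximation, following Lochak \cite{Lo} and Bambusi \cite{Ba99}. We carry it out in a supremum norm and combine it with a Gibbs estimate conditioned on the survival of the breather. At high energy the kick produces a supersonic crowdion \cite{KK}, whose slowing down was simulated in \cite{AK}. Its description as a sequence of binary collisions, each losing a little energy, is classical in radiation damage \cite{Si,GF}. A hard-sphere limit for lattice solitary waves was proved in \cite{FM}. Our contribution here is to control the whole collision sequence in a moving thermal lattice and to obtain the loss exactly.

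Section~\ref{sec:kick} defines the kick and the thermalization time. Section~\ref{sec:low} treats the three systems at weak coupling, and Section~\ref{sec:high} treats FKLJ at high energy. The appendices contain the normal form, the equilibrium estimates and the analysis of one collision.

\section{Description of the kick and of thermalization}\label{sec:kick}
\subsection{Participation number and localized energy}
As in \cite{ABF}, the participation number is $P=H^2/\sum e_n^2$, and $\tth$ is the first time at which $P>N/2$. For any site $m$, Samuelson's inequality \cite{Sa} gives $\sum_n(e_n-H/N)^2\ge\frac N{N-1}(e_m-H/N)^2$. Therefore
\begin{equation}\label{eq:sam}
e_m\ge\bigl(1+\sqrt{N-1}\bigr)H/N\quad\Longrightarrow\quad P\le N/2 .
\end{equation}
For $N=64$ and a background energy $\bar e$ per site, this condition holds whenever the kick has $E\ge10.4\,\bar e$. This suggests that the onset near $10\,\bar e$ seen in \cite{ABF} is a finite-size feature, which moves like $\sqrt N$.

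\subsection{The kicked state and the Gibbs measure}
We draw the background from the Gibbs measure $\mu\propto e^{-\beta H}$, with $\beta=1/T$. A site $m$ is selected by any rule, for example the hottest site as in \cite{ABF}. Its momentum is rescaled, keeping its sign, so that $e_m=E+\xi$. Here $\xi$ is independent and uniform on $[0,T]$; it only serves to give the kicked state a density. No kick is made if $e_m$ already exceeds $E$, which never happens on the events used below.

\begin{lemma}\label{lem:dom}
Let $\beta E\ge1$, let $t\ge0$, and let $A$ be a set of states in the support of $\mu$. The probability that site $m$ is kicked and that the state at time $t$ lies in $A$ is at most $14\sqrt{\beta E}\,e^{\beta E}\mu(A)$.
\end{lemma}
\begin{proof}
Given all variables other than $p_m$, the new momentum $p$ has density at most $|p|/T$, supported on $p^2/2\le E+T$. On that set the Maxwell density is at least $(2\pi T)^{-1/2}e^{-\beta E-1}$. The ratio gives the claim for $t=0$. The flow preserves $e^{-\beta H}\dd u\,\dd p$, which gives it for all $t$.
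\end{proof}

The factor $e^{\beta E}$ is huge. We will apply the lemma only to sets on which the excitation is still present, so that $\mu(A)$ contains a compensating factor.

\section{Systems with on-site potential at weak coupling (QH, QS, FKLJ)}\label{sec:low}
For FKLJ we take $\sigma=2$, $U_0=\pi^{-2}$ and $V_0=\kappa/18$, as in \cite{ABF}. In all three systems $U=u^2/2+su^4/4+O(u^6)$ is even and analytic, with $s\ne0$. Also $V(\sigma+y)=\kappa(y^2/2+W(y))$, with $W=O(y^3)$ analytic.

In this section $\mu$ is restricted to the central well $\{|u_n|\le u_*\text{ for all }n\}$. The constant $u_*$ is small enough that the Hessian of $H$ is at least $1/2$ there. Some restriction is unavoidable for QS, whose potential is unbounded below. The dynamics is not modified. Define
\begin{equation}
\nu=\min\Bigl\{\frac E\kappa,\ \sqrt{\frac ET},\ \frac1E\Bigr\}.
\end{equation}

\begin{theorem}\label{th:low}
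For each of the three systems there are constants $c,\nu_0>0$ with the following property. If $\nu\ge\nu_0$ and $3\le N\le\exp(cE/(\nu T))$, then with probability at least $1-e^{-c\nu}$,
\[
|e_m(t)-E|\le E/\nu,\qquad e_n(t)\le E/\nu\quad(n\ne m),\qquad 0\le t\le e^{c\nu}.
\]
If $8\le N\le c(E/T)^2$, then with the same probability $\tth\ge e^{c\nu}$.
\end{theorem}

For $\nu_0\kappa\le E\le\min\{\sqrt\kappa,\kappa^2/T\}$ we have $\nu=E/\kappa$, and so
\begin{equation}\label{eq:explaw}
\tth\ge\exp(cE/\kappa).
\end{equation}
As a function of $E/T$, the logarithm of this bound has slope $cT/\kappa$. It increases with temperature and decreases with coupling, as do the lifetimes measured for QH in \cite{ABF}. Heuristically, $E/\kappa$ is the breather's frequency shift divided by the phonon bandwidth. It counts the phonons needed for a resonance, as in the energy gap law of vibrational relaxation \cite{NMJ}.

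\subsection{An adiabatic invariant}
Put $\Lambda=E/\nu$. The definition of $\nu$ gives
\begin{equation}\label{eq:scales}
\kappa\le\Lambda,\qquad E^2\le\Lambda,\qquad E\le1/\nu,\qquad\beta\Lambda\ge\nu,\qquad\beta E\le(\beta\Lambda)^2 .
\end{equation}
Constants $c,C$ depend only on the system, and $o(\cdot)$ refers to $\nu\to\infty$. With $h=p^2/2+U(u)+\kappa u^2$,
\begin{equation}\label{eq:split}
H=\sum_nh(u_n,p_n)-\kappa\sum_nu_nu_{n+1}+\kappa\sum_nW(u_{n+1}-u_n).
\end{equation}
Let $\Omega=\sqrt{1+2\kappa}$ and $z_n=(\Omega^{1/2}u_n,\Omega^{-1/2}p_n)$. Let $(I,\theta)$ be the action and angle of $h$ at the kicked site, and define $I_*$ by $h(I_*)=E$. We work in
\[
\mathcal D=\{|I-I_*|\le\Lambda/4,\ \ |z_n|^2\le\Lambda/16\ \text{ for } n\ne m\}.
\]

\begin{proposition}\label{pr:J}
For large $\nu$ and every $N\ge3$, there is a smooth function $J$ on $\mathcal D$ with $|J-I|\le C\Lambda\nu^{-1/2}$ and $|\dot J|\le C\Lambda^2e^{-c\nu}$.
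\end{proposition}
The proof is in \ref{app:nf}. It remains to show that the background does not push the orbit out of $\mathcal D$.

\subsection{Proof of Theorem \ref{th:low}}
The measure $\mu$ is uniformly log-concave. Hence a $1$-Lipschitz function deviates from its mean by more than $y$ with probability at most $2e^{-\beta y^2/4}$ \cite{Le}. Each $u_n$ has mean zero, by translation invariance and the symmetry $u_n\mapsto-u_{-n}$. Outside probability $CNe^{-c\beta\Lambda}$, therefore, $|z_n|^2\le\Lambda/100$ for all $n$ before the kick. Just after it, the state is in $\mathcal D$ and $h(z_m)=E+O(T+\kappa\Lambda)=E+o(\Lambda)$.

Let $t_1=e^{c_1\nu}$ with $c_1$ small. By Proposition~\ref{pr:J}, $h(z_m)=E+o(\Lambda)$ as long as $t\le t_1$ and the orbit has stayed in $\mathcal D$. An exit before $t_1$ can thus occur only through $|z_n|^2=\Lambda/16$ for some $n\neq m$. In $\mathcal D$ the equations of motion give
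\[
\Bigl|\frac{\dd}{\dd t}|z_n|^2\Bigr|\le C\sqrt\Lambda\,(\Lambda^{3/2}+\kappa\sqrt E)=o(\Lambda).
\]
At the last integer time before the exit, the state then lies in
\[
B_n=\mathcal D\cap\{h(z_m)\ge E-\Lambda/400,\ \ h(z_n)\ge\Lambda/40\}.
\]

To estimate $\mu(B_n)$, condition on all sites other than $m$ and $n$. The allowed pairs $(z_m,z_n)$ fill a volume at most $C\Lambda^2$. The normalization is bounded below by integrating over $|z_m|^2,|z_n|^2\le T$. On both regions, the coupling terms of \eqref{eq:split} that involve $m$ or $n$ are $o(\Lambda)$. Hence
\[
\mu(B_n)\le C(\beta\Lambda)^2e^{-\beta E-\beta\Lambda/50}.
\]
We apply Lemma~\ref{lem:dom} and sum over $m$, $n$ and the integer times. The factors $e^{\pm\beta E}$ cancel, and the exit probability is at most
\[
CN^2t_1(\beta\Lambda)^3e^{-\beta\Lambda/50}.
\]
Since $\beta\Lambda\ge\nu$ and $N\le e^{c\beta\Lambda}$, this is below $e^{-c\nu}$ for small $c$. In $\mathcal D$ we have $e_n-h(z_n)=O(\kappa E)=o(\Lambda)$ at every site. The first statement follows.

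For the second, \eqref{eq:scales} shows that $N\le c(E/T)^2$ implies $N\le e^{c\beta\Lambda}$. In the well $H\le C|(u,p)|^2$. Concentration of the norm $|(u,p)|$ gives $H\le1.1E+CNT$ after the kick, outside probability $2e^{-c\beta E}$. For $N\ge8$ we have $(1+\sqrt{N-1})/N\le\min\{1/2,2/\sqrt N\}$. The threshold in \eqref{eq:sam} is thus at most $0.55E+2C\sqrt NT\le0.9E$, while $e_m\ge0.9E$ up to time $t_1$. \qed

\section{Frenkel--Kontorova Lennard-Jones system at high energy}\label{sec:high}
We now fix arbitrary $U_0,V_0,\sigma,T>0$, use the unrestricted Gibbs measure of the ring, and let $E\to\infty$. Brackets $\langle\cdot\rangle$ denote equilibrium averages in the limit $N\to\infty$, constructed in \ref{app:gibbs}. Put $L=\log E$. We write $\tO(X)$ for a quantity bounded by $L^CX$, uniformly in $N$, site and time. We write $A\simeq B$ for $A-B=\tO(E^{-1/2})$.

A collision shares the energy between two sites, so we measure the localized energy by $E_{\max}(t)=\max_n(e_n+e_{n+1})$. Define
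\begin{equation}\label{eq:tau}
K=\langle U''\rangle,\qquad\gamma=\frac{\sqrt\pi\,\Gamma(11/12)}{\Gamma(5/12)},\qquad
\tau=\frac{3\,E^{2/3}}{\sqrt2\,K\gamma^2\sigma(2V_0)^{1/6}} .
\end{equation}
The constant $K$ is positive at every temperature (\ref{app:gibbs}).

\begin{theorem}\label{th:high}
Fix $a\in(1/2,1)$ and $b\geq2$, and let $E^{4/3}\le N\le E^b$. Outside an event whose probability decays faster than any power of $E$,
\[
E_{\max}(t)=E\,(1-t/\tau)^{3/2}+\tO(E^{11/12})\qquad\text{for }0\le t\le(1-a^{2/3})\tau .
\]
The first time at which $E_{\max}\le aE$ is $(1-a^{2/3})\,\tau\,\bigl(1+\tO(E^{-1/12})\bigr)$.
\end{theorem}

The same scale governs the participation number. Let $\tth(\alpha)$ be the first time at which $P>\alpha N$. We take any $\alpha>0$ below the equilibrium value $\langle e\rangle^2/\langle e^2\rangle$ of $P/N$, so that $g=\langle e\rangle^2/\alpha-\langle e^2\rangle>0$. The choice $\alpha=1/2$ is allowed whenever that equilibrium value exceeds $1/2$, as the simulations of \cite{ABF} indicate for their parameters.

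\begin{corollary}\label{co:P}
Let $E,N\to\infty$ with $gN/E^2\to\zeta\in(1/3,1/2)$. Put $a_+=\sqrt{2\zeta}$ and $a_-=(2+\sqrt{6\zeta-2})/3$. With probability tending to one,
\[
1-a_+^{2/3}-o(1)\le\tth(\alpha)/\tau\le1-a_-^{2/3}+o(1).
\]
In particular $\tth(\alpha)$ is of order $E^{2/3}$.
\end{corollary}

The mechanism is as follows. The kicked particle hits its neighbor and hands over its velocity. It is left behind at a distance $d\propto E^{-1/12}$ from where the neighbor was. This shift costs a substrate energy $Kd^2/2$ on average, and there are $\sqrt{2E}/\sigma$ collisions per unit time. Hence $\dot E\propto-E^{1/3}$. The proof must also show that the lattice ahead remains thermal, and that nothing from the wake catches up.

\subsection{The background and a single collision}
Let $x_n=n\sigma+u_n$, and let bars denote the evolution of the same background without the kick. Put $\eta=1/L$ and $n_*=\lceil E^{1.3}\rceil$. By symmetry we may assume that the kicked site is $0$ and that it moves to the right. Let $\delta_j=|x_j-\bar x_j|+|p_j-\bar p_j|$.

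\begin{lemma}\label{lem:bg}
Outside an event whose probability decays faster than any power of $E$, the following hold for all $0\le t\le\tau$.
\begin{itemize}
\item[(a)] $10\eta\le\bar r_n\le L^2$ and $|\bar p_n|\le L$ for all $n$.
\item[(b)] Let $F$ be one of $U'$, $U''$, $r$, $e$, $e^2$. The sum of $\bar F$ over any $\ell$ consecutive sites is $\ell\langle F\rangle+\tO(\sqrt\ell)$. Moreover $\langle U'\rangle=0$ and $\langle r\rangle=\sigma$.
\item[(c)] In the kicked chain, any set of at most $E^{5/6}$ sites carries total energy at most $E+E^{0.9}$.
\item[(d)] $\delta_j\le4^{-n_*}$ at all sites at distance $n_*$ or more from $0$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:col}
Let two particles interact through $V$ and feel additional forces $\tO(1)$. Suppose that initially their gap is $\eta$ and their velocities are $v+\tO(1)$ (left) and $\tO(1)$ (right), with $v$ of order $\sqrt E$. Put
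\[
d(v)=\gamma\sigma(4V_0/v^2)^{1/12}.
\]
The gap returns to $\eta$ at a time $t_c$ with $vt_c\simeq2(\eta-d)$. By then each particle has advanced by $\simeq\eta-d$, and the velocities are exchanged up to $\tO(E^{-1/2})$. In between, both velocities are at least $-\tO(1)$.
\end{lemma}

These lemmas are proved in \ref{app:gibbs} and \ref{app:col}. From here on we work on the event of Lemma~\ref{lem:bg}, and the argument is deterministic.

\subsection{Propagation of the excitation}
We divide time into stages $[s_n,s_{n+1}]$, with $s_j=0$ for $j\le0$. In stage $n$, particle $n$ flies until $r_n=\eta$ and then collides with particle $n+1$. The stage ends when $r_n$ returns to $\eta$. Put $v_n=p_n(s_n)$, $d_n=d(v_n)$ and $y_j=x_j(s_{j+1})$.

Fix $a'\in(1/2,a)$. We follow the stages as long as $v_n^2/2\ge a'E$ and $t\le\tau$. Let $t_*=E^{-1/4}$, and call particle $j\ge-n_*$ \emph{fresh} during $[s_{j+1},s_{j+1}+t_*]$. We claim that, during stage $n$,
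\begin{itemize}
\item[(H1)] $\delta_j\le E^{-1/4}$ for $n+2\le j\le n_*$;
\item[(H2)] every fresh particle has $|p_j|\le3L$.
\end{itemize}
Both hold initially. We assume them up to some time and derive strictly better bounds up to that time. By continuity they then never fail. The constants in $\tO$ come only from (H1), (H2) and Lemma~\ref{lem:bg}, so they do not grow with $n$.

\paragraph{Step 1: one stage}
At time $s_n$ we have, inductively,
\[
r_{n-1}\ge\eta,\qquad8\eta\le r_n\le2L^2,\qquad r_{n+1}\ge9\eta,\qquad p_{n+1}=\tO(1).
\]
Across a gap of at least $\eta/2$ the force is $\tO(1)$. The flight therefore lasts $\tO(E^{-1/2})$, and changes the velocities by $\tO(E^{-1/2})$.

Lemma~\ref{lem:col} then applies as long as $r_{n-1},r_{n+1}\ge\eta/2$. It shows that the colliding particles move at most $\eta$ forwards and $\tO(E^{-1/2})$ backwards. Particles $n-1$ and $n+2$ move by $\tO(E^{-1/2})$, by (H2) and (H1). So in fact $r_{n-1}\geq0.9\eta$ and $r_{n+1}\ge8\eta$ throughout. We obtain
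\begin{gather}
y_n\simeq x_{n+1}(s_n)-d_n,\qquad p_n(s_{n+1})\simeq p_{n+1}(s_n),\qquad v_{n+1}\simeq v_n,\label{eq:step}\\
v_n(s_{n+1}-s_n)\simeq r_n(s_n)+\eta-2d_n .\label{eq:dur}
\end{gather}
The inductive conditions hold again at $s_{n+1}$. By (c), $v_n\le2\sqrt E$. Hence there are only $\tO(E^{7/6})\ll n_*$ stages before time $\tau$.

Consider the energy of the active pair and its three bonds,
\[
Q=\tfrac12p_n^2+\tfrac12p_{n+1}^2+U(x_n)+U(x_{n+1})+V(r_{n-1})+V(r_n)+V(r_{n+1}).
\]
It satisfies $\dot Q=V'(r_{n+1})p_{n+2}-V'(r_{n-1})p_{n-1}=\tO(1)$. Consequently, during the stage,
\begin{equation}\label{eq:Q}
Q(s_{n+1})\simeq Q(s_n),\qquad e_n+e_{n+1}=v_n^2/2+\tO(1).
\end{equation}

\paragraph{Step 2: the lattice ahead}
For $n+3\le j<n_*$ the adjacent gaps exceed $9\eta$, so $\dot\delta_j\le\tO(1)(\delta_{j-1}+\delta_j+\delta_{j+1})$. Also $\dot\delta_{n+2}\le\tO(1)$. Let
\[
D_n=\sum_{j=n+2}^{n_*-1}2^{j-n-2}\delta_j .
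\]
Using (d) at the right end, we get $\dot D_n\le\tO(1)(D_n+1)$. During the stage this gives $D_n\le\frac32D_n(s_n)+\tO(E^{-1/2})$. On the other hand $D_{n+1}(s_{n+1})\le\frac12D_n(s_{n+1})$ and $D_0(0)=0$. Thus $D_n=\tO(E^{-1/2})$ for all $n$, which improves (H1). In particular, particle $n+1$ enters stage $n$ with $\delta_{n+1}=\tO(E^{-1/2})$.

\paragraph{Step 3: the wake}
By (c) and \eqref{eq:Q}, every particle outside the active pair has $p^2/2\le(1-a')E+o(E)$. Since $a'>1/2$, its speed is at most $(1-\varepsilon)\sqrt{2a'E}$, for some fixed $\varepsilon>0$.

For $j\geq0$ we have $y_{j-1}\le x_j(s_j)-\eta$. Combining this with \eqref{eq:step}, \eqref{eq:dur} and $d_j\gg\tO(E^{-1/2})$ gives
\[
y_j-y_{j-1}\ge\max\{8\eta,\ v_j(s_{j+1}-s_j)\}.
\]
For $j<0$ we have $y_j-y_{j-1}\ge10\eta$ and $s_{j+1}=s_j$.

Let $j>-n_*$ be fresh. Its right neighbor is either active or fresh, so $r_j\ge\eta/2$. Its left neighbor was fresh from $s_j$ until $s_j+t_*$. Since then, that neighbor has had a time at most $s_{j+1}-s_j$ in which to move. It has covered at most $(1-\varepsilon)(y_j-y_{j-1})$ in that time. Therefore
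\[
r_{j-1}\ge\varepsilon(y_j-y_{j-1})-6Lt_*\ge\varepsilon\eta .
\]
The force on a fresh particle is thus $\tO(1)$. It starts with $|p_j|\le L+1$, by \eqref{eq:step} and Step~2, and so $|p_j|\le L+1+\tO(t_*)\le2L$. The site $j=-n_*$ is covered by (d). This improves (H2) and proves the claim.

\subsection{Energy loss and proof of Theorem \ref{th:high}}
Define, at time $s_n$,
\[
\mathcal E_n=\tfrac12p_n^2+U(x_n)+V(r_{n-1})+V(r_n)-V(\bar r_n)=\tfrac12v_n^2+\tO(1).
\]
Barred quantities change by $\tO(E^{-1/2})$ during one stage, so their time argument can be omitted. For $n\ge1$, \eqref{eq:step} and Step~2 give $y_n\simeq\bar x_{n+1}-d_n$, $d_n\simeq d_{n-1}$ and $r_{n-1}(s_{n+1})\simeq\bar r_n$. Hence
\begin{align*}
Q(s_n)&\simeq\mathcal E_n+V(\bar r_n)+\tfrac12\bar p_{n+1}^2+U(\bar x_{n+1})+V(\bar r_{n+1}),\\
Q(s_{n+1})&\simeq\mathcal E_{n+1}+V(\bar r_{n+1})+\tfrac12\bar p_{n+1}^2+U(\bar x_{n+1}-d_n)+V(\bar r_n).
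\end{align*}
Also $r_n(s_n)\simeq\bar r_n+d_n-\eta$. With \eqref{eq:dur} and \eqref{eq:Q} we arrive at
\begin{equation}\label{eq:loss}
\mathcal E_{n+1}-\mathcal E_n\simeq U(\bar x_{n+1})-U(\bar x_{n+1}-d_n),\qquad v_n(s_{n+1}-s_n)\simeq\bar r_n-d_n .
\end{equation}
The energy change is $d_nU'-d_n^2U''/2+O(d_n^3)$, evaluated at $\bar x_{n+1}$. The first term is the largest, and we must show that it averages out.

Group the stages into blocks of $\ell=\lfloor E^{1/3}\rfloor$. A block lasts $\tO(E^{-1/6})$, and the background moves by only $\tO(E^{-1/6})$ in that time. Within a block $d_n$ and $v_n$ are constant up to a relative error $\tO(E^{-3/4})$. We apply (b) at the initial time of the block:
\[
\sum U'=\tO(E^{1/6}),\qquad\sum U''=\ell K+\tO(E^{1/6}),\qquad\sum\bar r=\ell\sigma+\tO(E^{1/6}).
\]
Now $d$ is of order $E^{-1/12}$, and $\ell d^2$ is of order $E^{1/6}$. Over one block, \eqref{eq:loss} therefore gives
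\[
\Delta\mathcal E=-\tfrac12\ell Kd^2\bigl(1+\tO(E^{-1/12})\bigr),\qquad
\Delta t=\frac{\ell\sigma}{\sqrt{2\mathcal E}}\bigl(1+\tO(E^{-1/12})\bigr).
\]
Inserting $d=\gamma\sigma(2V_0/\mathcal E)^{1/12}$ and \eqref{eq:tau}, we find
\[
\Delta(\mathcal E^{2/3})=-\frac{E^{2/3}}{\tau}\,\Delta t\,\bigl(1+\tO(E^{-1/12})\bigr).
\]
Stage $0$ and an incomplete block change $\mathcal E$ by only $\tO(E^{1/4})$. Summing over blocks gives $\mathcal E_n=E(1-s_n/\tau)^{3/2}+\tO(E^{11/12})$. Since $a'<a$, the construction continues beyond the time $(1-a^{2/3})\tau$.

Finally, the active pair carries $\mathcal E_n+\tO(1)$, and its two neighbors carry $\tO(1)$. By (c), any pair disjoint from it carries at most $(1-a')E+o(E)$, which is less. So $E_{\max}=\mathcal E_n+\tO(1)$ during stage $n$. \qed

\subsection{Thermalization time and proof of Corollary \ref{co:P}}
By (b), $H=N\langle e\rangle+o(E^2)$. The condition $P>\alpha N$ therefore reads
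\[
\sum e_n^2<N\langle e^2\rangle+\zeta E^2+o(E^2).
\]
Write $\mathcal E_n=wE$, and split the sum into three parts.

Sites at distance $n_*$ or more contribute $N\langle e^2\rangle+o(E^2)$, by (b) and (d).

Among the other inactive sites, those with $e_j\le E^{1/5}$ contribute $O(n_*E^{2/5})=o(E^2)$. By (c) there are at most $2E^{4/5}$ sites with $e_j>E^{1/5}$. By (c) again, their total energy is at most $(1-w)E+o(E)$. This part thus lies between $0$ and $(1-w)^2E^2+o(E^2)$.

The active pair contributes at least $w^2E^2/2+o(E^2)$. Equality holds at some time in every stage, because $e_n-e_{n+1}$ changes sign.

It follows that $P\le\alpha N$ while $w^2/2>\zeta+o(1)$, that is, until $w$ reaches $a_+$. Conversely, $P>\alpha N$ at some time of any stage with $w^2/2+(1-w)^2<\zeta-o(1)$. This holds for $w$ slightly below $a_->2/3$. Theorem~\ref{th:high} converts these values of $w$ into times. \qed

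\section*{Conclusions}
The exponential law of \cite{ABF} holds as a lower bound in all three of its models with an on-site potential. Equation~\eqref{eq:explaw} gives the rate in terms of $E/\kappa$ over an explicit window, and the background may carry far more energy than the breather. The law is not universal. In the FKLJ chain a strong kick produces a travelling excitation, whose lifetime grows exactly like $E^{2/3}$.

The results have limits. Theorem~\ref{th:low} has no matching upper bound, and its constants are not optimized to reach the simulated parameters. Theorem~\ref{th:high} describes typical realizations in long rings, so it does not conflict with data taken at moderate energy and $N=64$. It stops at half the initial energy, because beyond that point our estimates do not exclude a faster excitation emerging from the wake. An upper bound on the lifetime of a standing breather in a deterministic thermal chain remains open.

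\appendix
\section{Construction of the adiabatic invariant}\label{app:nf}
We prove Proposition~\ref{pr:J}, taking $m=0$.

\subsection{Periodic approximation}
Near its minimum, $h$ has analytic action--angle variables, uniformly for small $\kappa$, with $h=\Omega I+3sI^2/(8\Omega^2)+O(I^3)$. Since $s\ne0$, there is an integer $q$, with $|q|$ of order $1/E$, such that
\[
|h'(I_*)-\Omega(1+1/q)|\le CE^2 .
\]
Let $H_0=\Omega(1+1/q)I+\frac\Omega2\sum_{n\ne0}z_n\cdot z_n$. Its flow $\phi^t$ is periodic, with period $t_p=2\pi|q|/\Omega\le C/(\Lambda\nu)$.

For $\varrho\le2$ we use the complex domains
\[
\mathcal D_\varrho=\{|I-I_*|<\varrho\Lambda,\ |\operatorname{Im}\theta|<\varrho,\ |z_n|<\varrho\sqrt\Lambda\},
\]
with norm $\max\{|\delta I|/\Lambda,|\delta\theta|,\max_n|\delta z_n|/\sqrt\Lambda\}$. The flow $\phi^t$ preserves both. Write $\|F\|_\varrho$ for the supremum on $\mathcal D_\varrho$ of the norm of the Hamiltonian vector field of $F$.

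Up to a constant, $H=H_0+f+G$, where $f=-\kappa u_0(u_1+u_{-1})$. On $\mathcal D_2$ we have $|u_0|\le C\sqrt E$, so $|f|\le C\Lambda^2\sqrt\nu$. The function $G$ is a sum of local terms, each $O(\Lambda^2)$ by \eqref{eq:scales}:
\begin{itemize}
\item $h(I)-h(I_*)-\Omega(1+1/q)(I-I_*)=O(\Lambda^2+E^2\Lambda)$;
\item the anharmonic terms and the bonds of the background, which are $O(\Lambda^2+\kappa\Lambda)$;
\item $\kappa[W(u_1-u_0)+W(u_0-u_{-1})]=\kappa\,O(E^2+E\sqrt\Lambda)$, because the terms in $u_0^3$ cancel.
\end{itemize}
Each variable enters a bounded number of terms. Cauchy estimates give, uniformly in $N$,
\[
\|G\|_1\le C\Lambda,\qquad\|f\|_1\le C\Lambda\sqrt\nu .
\]

A Fourier mode with index $k$ in $\theta$, and index $j$ under the common rotation of all the $z_n$, is invariant under $\phi^t$ only if
\begin{equation}\label{eq:res}
k(q+1)+jq=0 .
\end{equation}
This forces $q$ to divide $k$, and $q+1$ to divide $j$. Since $f$ has only modes with $j=\pm1$, its average along $\phi^t$ vanishes.

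\subsection{Averaging}
Suppose $\|F\|_\varrho\le\varphi$, $\|R\|_\varrho\le\epsilon$ and $t_p\epsilon\le\delta/16$. Let $\bar R$ be the average of $R$ along $\phi^t$, and put
\[
\chi=\frac1{t_p}\int_0^{t_p}t\,(R-\bar R)\circ\phi^t\,\dd t .
\]
Then $\{\chi,H_0\}=R-\bar R$ and $\|\chi\|_\varrho\le t_p\epsilon$. For $0\le t\le1$, the flow $\Phi^t$ of $\chi$ maps $\mathcal D_{\varrho-\delta}$ into $\mathcal D_{\varrho-\delta/2}$. Its differential and the inverse of its differential have norm at most $2$. Differentiating in $t$ shows that
\begin{gather*}
(H_0+F+R)\circ\Phi^1=H_0+F+\bar R+R',\\
R'=\int_0^1\{F+(1-t)\bar R+tR,\chi\}\circ\Phi^t\,\dd t .
\end{gather*}
The vector field of a bracket is a commutator, so Cauchy's estimate gives
\begin{equation}\label{eq:avg}
\|R'\|_{\varrho-\delta}\le Ct_p\epsilon(\varphi+\epsilon)/\delta .
\end{equation}

We apply this first with $F=G$, $R=f$ and $\delta=1/4$. The change of variables has size $C\nu^{-1/2}$. The new Hamiltonian is $H_0+R_0$, with $\|R_0\|_{3/4}\le C\Lambda$.

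We then apply it $n=\lfloor c\nu\rfloor$ more times with $\delta=1/(4n)$, taking for $F$ the sum of the averages produced so far. Since $t_p\Lambda\le C/\nu$, for small $c$ the bound \eqref{eq:avg} halves the remainder at each step. The composition $\Psi$ of all the steps is a real canonical map, within $C\nu^{-1/2}$ of the identity, and
\[
H\circ\Psi=H_0+Z+R_n,\qquad Z\circ\phi^t=Z,\qquad\|Z\|_{1/2}\le C\Lambda,\qquad\|R_n\|_{1/2}\le C\Lambda2^{-n}.
\]
Running the flows backwards defines $\Psi^{-1}$ on $\mathcal D_{1/3}\supset\mathcal D$, with values in $\mathcal D_{1/2}$.

Set $J=I\circ\Psi^{-1}$. Then $|J-I|\le C\Lambda\nu^{-1/2}$, and $\dot J=-\partial_\theta(Z+R_n)$ in the new variables. By \eqref{eq:res}, $\partial_\theta Z$ contains only harmonics with $|k|\ge|q|$. It is bounded by $C\Lambda^2$ for $|\operatorname{Im}\theta|<1/2$, hence by $C\Lambda^2e^{-|q|/2}$ for real $\theta$. Since $|q|\ge c/E\ge c\nu$, the proposition follows. \qed

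\section{The thermal FKLJ ring}\label{app:gibbs}
\subsection{Markov representation}
For a pressure $\varpi>0$, define on the circle $\mathbb R/\sigma\mathbb Z$ the transfer operators
\[
(\mathcal K_t\psi)(x)=\int_0^\infty e^{-\beta(U(x)+V(r)+\varpi r)+\mathrm itr}\,\psi(x+r)\,\dd r .
\]
The kernel of $\mathcal K_0$ is continuous and strictly positive. Its leading eigenvalue $\lambda$ is therefore simple and isolated, with an eigenfunction $\psi>0$. It defines a Markov chain in which the gap after $x$ has density
\begin{equation}\label{eq:kernel}
\frac{\psi(x+r)}{\lambda\psi(x)}\,e^{-\beta(U(x)+V(r)+\varpi r)}\ \asymp\ e^{-\beta(V(r)+\varpi r)} .
\end{equation}
The chain satisfies Doeblin's condition. Brackets denote its stationary averages, with independent Maxwellian momenta.

The number $\log\lambda$ differs from $\log\int e^{-\beta(V+\varpi r)}\dd r$ by at most $2\beta U_0$. Hence $\log\lambda+\beta\varpi\sigma$ tends to $+\infty$ both as $\varpi\to0$ and as $\varpi\to\infty$. We choose a minimizer $\varpi$, and then $\langle r\rangle=\sigma$.

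Replacing $U(x)$ by $U(x+y)$ leaves $\lambda$ unchanged. Differentiating $\log\lambda$ once and twice in $y$ gives
\[
\langle U'\rangle=0,\qquad K=\langle U''\rangle=\beta\lim_{\ell\to\infty}\ell^{-1}\operatorname{Var}\sum_{n=1}^\ell U'(x_n).
\]
Given the even sites modulo $\sigma$, the odd ones are independent, with densities bounded below. The limit is therefore positive, and $K>0$.

The ring is this chain conditioned to have length $N\sigma$. We estimate the cost of the conditioning by Nagaev's method \cite{Na}. The configurational partition function, including the constant pressure factor, is
\[
Z_N=\frac\sigma{2\pi}\int_{-\pi/\sigma}^{\pi/\sigma}e^{-\mathrm itN\sigma}\operatorname{Tr}\mathcal K_t^N\,\dd t .
\]
The kernel of $\mathcal K_t$ is a sum over gaps that differ by multiples of $\sigma$. The two terms with gap in $[\sigma,3\sigma)$ each carry a fixed fraction of the total weight. So $|\mathcal K_t(x,y)|\le(1-ct^2)\mathcal K_0(x,y)$ on the range of integration. Near $t=0$, the leading eigenvalue is thus $\lambda\exp(\mathrm it\sigma-c't^2+O(t^3))$ with $c'>0$. Laplace's method gives $Z_N\ge c\lambda^N/\sqrt N$.

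The density \eqref{eq:kernel} is bounded. For events that do not involve the last gap, it follows that $\mu$ is at most $C\sqrt N$ times the law of the chain started from a uniform $x_0$.

\subsection{Proof of Lemma \ref{lem:bg}}
We first work at a fixed time, at which the unkicked state has law $\mu$. By \eqref{eq:kernel}, the bounds (a) fail with probability at most $e^{-cL^2}$, even with a margin.

For (b) we use Hoeffding's inequality for Doeblin chains \cite{GO}. If $|F|\le1$, then a sum of $\ell$ terms differs from $\ell\langle F\rangle$ by more than $y\sqrt\ell$ with probability at most $Ce^{-cy^2}$, for any starting point. We truncate the observables at a power of $L$, as (a) allows, and take $y=L$. Blocks longer than $N/2$ are split in two.

For (c), let $|S|\le E^{5/6}$. Each bond has weight at most one in $\sum_{S}e_n$, and $U$ is bounded. By \eqref{eq:kernel} and the Gaussian integrals,
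\[
\int\exp\Bigl(\beta(1-1/E)\sum_{n\in S}e_n\Bigr)\dd\mu\le\exp(CE^{5/6}L).
\]
The number of sets $S$ obeys a bound of the same form. So the $\mu$-probability that some $S$ carries more than $E+E^{0.9}/2$ is at most $\exp(-\beta E-cE^{0.9})$. Lemma~\ref{lem:dom} transfers this to the kicked chain, with failure probability $\exp(-cE^{0.9})$ for a smaller $c$.

When (a) holds at time $0$, the total energy is bounded by a power of $E$. So are the time derivatives of all the observables involved. A union bound over a time grid of polynomially small mesh then gives (a)--(c) for all $t\le\tau$.

For (d) we use a standard propagation estimate, as in \cite{MPPT}. By (a) and (c), all gaps in both chains are at least $cE^{-1/12}$. The forces therefore have Lipschitz constant $CE^{7/6}$. Let $\Delta_k$ be the largest value of $|x_j-\bar x_j|$ at distance $k$ or more from $0$. Then $\Delta_0\le E^2$, and for $k\ge1$,
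\[
\Delta_k(t)\le CE^{7/6}\int_0^t(t-t')\Delta_{k-1}(t')\,\dd t' .
\]
Iterating gives $\Delta_k\le E^2(CE^{7/6}\tau^2)^k/(2k)!$. For $k\ge n_*-1$ this is at most $E^2(CE^{-0.1})^k$. Integrating the force difference once bounds the momenta, and (d) follows. \qed

\section{A single collision}\label{app:col}
We prove Lemma~\ref{lem:col}. The gap obeys $\ddot r=-2V'(r)+\tO(1)$, with initial velocity $-v+\tO(1)$. Along any monotone piece of the motion, $\dot r^2/4+V(r)$ changes by $\tO(1)$ times the distance covered. So $\dot r$ can be small only where $V$ is of order $v^2$, and there the repulsion dominates the extra force. The gap thus reaches a turning point $r_0$, with $V(r_0)=v^2/4+\tO(v)$. Since $r_0^6=O(1/v)$,
\[
r_0=\sigma(4V_0/v^2)^{1/12}\bigl(1+\tO(1/v)\bigr).
\]

On both branches $\dot r^2/4=V(r_0)-V(r)+\tO(r-r_0)$. The potential is convex on $(0,\sigma)$, so $V(r_0)-V(r)\ge cv^2(r-r_0)$ for $r_0\le r\le\eta$. Hence
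\[
\dot r^2/4=\bigl(V(r_0)-V(r)\bigr)\bigl(1+\tO(v^{-2})\bigr),
\]
and the outgoing branch is monotone. The attractive part of $V$ changes $V(r_0)-V(r)$ by a relative amount $O(r_0^6)=O(1/v)$. Therefore
\[
t_c=\bigl(1+\tO(1/v)\bigr)\,\frac{2r_0}{v}\int_1^{\eta/r_0}\frac{\dd y}{\sqrt{1-y^{-12}}} .
\]
The substitution $y^{-12}=w$ and the Beta integral give
\[
\int_1^Y\frac{\dd y}{\sqrt{1-y^{-12}}}=Y-\gamma+O(Y^{-11}).
\]
Thus $vt_c\simeq2(\eta-\gamma r_0)\simeq2(\eta-d)$.

The center of mass moves with velocity $v/2+\tO(1)$, and the initial and final gaps are equal. Each particle therefore advances by $\simeq\eta-d$. Between entrance and exit, $\dot r^2$ changes by $\tO(1)$ and the total momentum by $\tO(1/v)$. So the velocities are exchanged up to $\tO(1/v)$. Throughout the collision $|\dot r|\le v+\tO(1)$, which shows that both velocities are at least $-\tO(1)$. \qed

\end{document}
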